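\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pain}[1]{\mathrm{P}_{\mathrm{#1}}}

\title{Algebraic reductions of differential systems to the Painlev\'e equations via the geometric approach: degree bounds and a decision procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

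\begin{abstract}
We show that it is decidable whether a second-order algebraic differential equation is related to a Painlev\'e equation by an algebraic change of variables. The change of variables need not be birational, the given equation need not have the Painlev\'e property, and the parameters are unrestricted. We also show that if a rational system of degree $m$ and of any order maps rationally onto a Painlev\'e equation outside Picard's class, then it does so by functions of degree at most $Cm^9$, with $C$ an absolute constant. For Picard's equation no bound in terms of $m$ exists. The proofs use the geometry of branched covers of Okamoto's space of initial conditions.
\end{abstract}

\section{Introduction}

For a semi-classical weight, the coefficients in the recurrence
\[
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1}
\]
for the orthonormal polynomials satisfy nonlinear differential equations in a parameter of the weight. These are often Painlev\'e equations in unfamiliar variables \cite{VA}. Recognising a Painlev\'e equation behind a given system is Clarkson's \emph{Painlev\'e equivalence problem} \cite{Cla}.

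Dzhamay, Filipuk and Stokes \cite{DFS} gave a geometric procedure for this problem. They construct a space of initial conditions, match it with a Sakai surface, and read off the change of variables. In this way they reduce the systems for a semi-classical Laguerre weight and for the hypergeometric weight to $\pain{IV}$ and $\pain{VI}$. Their procedure concerns pairs of first-order equations and birational changes of variables, which leaves three questions. What if the change of variables is algebraic but not invertible? What if the system has higher order? How complicated can the change of variables be?

We solve the equivalence problem in order two for arbitrary algebraic changes of variables. Outside Picard's class we bound the degree of a rational change of variables polynomially, in every order, and so decide whether one exists. The statements are Theorems \ref{thm:bound} and \ref{thm:decide}.

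\subsection{Background}

\subsubsection{Okamoto's space}
Okamoto \cite{Ok} constructed the spaces of initial conditions, and Sakai \cite{Sak} classified the underlying surfaces. Saito, Takebe and Terajima \cite{STT,ST} recovered the equations and their Riccati solutions from these surfaces. Tsuda, Okamoto and Sakai \cite{TOS} classified the folding transformations, which are non-birational maps between Painlev\'e equations. Our Proposition \ref{prop:cover} is close to their work; see also \cite{EN} for $\pain{II}$.

Equivalence under point transformations is treated by Cartan's method in \cite{KLS}. The procedure of \cite{DFS} has been extended to a constrained three-dimensional system \cite{FGGS} and to Hamiltonian systems of quasi-Painlev\'e type \cite{DK}. We know of no earlier degree bound or decision procedure for general non-birational changes of variables. Two ideas in Section \ref{sec:degree} are borrowed: the use of the Hodge index theorem on a fibre product of covers, from Kulikov \cite{Kul}, and the estimate for the eigenvalues of a correspondence, from Serre \cite{Ser}.

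\subsubsection{Semi-classical Laguerre weight}
Non-birational changes of variables occur already in the first example of \cite{DFS}. The unknowns $x(c),y(c)$ there satisfy $2Nc\,a_n^2=n+Ny$, and on the line $n+Ny=0$ the system gives
\[
y'=-\frac{(c+1)n(n+\alpha)}{2cNx}\ne0\qquad(n\ge1).
\]
So the rational system for $x$ and the recurrence coefficient $a_n$ itself has movable branch points. It is not birationally equivalent to a Painlev\'e equation, although it maps onto $\pain{IV}$ with two sheets. The difficulty in general is that neither the number of sheets nor the degree of such a map is known beforehand.

\subsection{Outline of the paper}
Section \ref{sec:procedure} gives the results and the procedure. Section \ref{sec:covers} studies unramified covers of Okamoto's space. Section \ref{sec:sheets} bounds the number of sheets of a branched cover, and Section \ref{sec:degree} bounds the degree of the change of variables. Picard's equation is treated in Section \ref{sec:picard}. The known facts (A1)--(A4) about Sakai surfaces that we use, and the notation for these surfaces, are in Appendix \ref{app}.

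\section{The decision procedure for differential systems}\label{sec:procedure}

Let $k$ be an algebraically closed differential field of characteristic zero, such as the field of algebraic functions of $t$. A \emph{system of order $n\ge2$} is a smooth projective $k$-variety $V$ of dimension $n$, with hyperplane class $A$, together with a derivation $D$ of $L=k(V)$ extending that of $k$. Every irreducible algebraic differential equation of order $n$ gives such a system, by resolution of singularities.

Let $P$ be the polar divisor of $D$ and put $m=\max(1,\deg P)$. The degree of a function in $L$ means the degree of its polar divisor. A \emph{rational system} $x_i'=F_i/F_0$, with polynomials $F_0,\dots,F_n$ over $k$, corresponds to $V=\p^n$ and has $m\le\max(1,\max_i\deg F_i)$.

\begin{definition}
A \emph{Painlev\'e field} is a differential field $M=k(q,p)$, where $q,p$ are algebraically independent over $k$ and
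\begin{equation}\label{ham}
Dq=s'\,\frac{\partial H}{\partial p}(q,p,s),\qquad Dp=-s'\,\frac{\partial H}{\partial q}(q,p,s),\qquad s\in k,\quad s'\ne0 .
\end{equation}
Here $H$ is one of the eight standard Painlev\'e Hamiltonians \cite{KNY}, with constant parameters. The field is of \emph{Picard type} if the equation is $\pain{VI}$ and its root variables $(a_0,a_1,a_3,a_4)$ are all in $\frac12+\Z$, or are integers with even sum.

A \emph{rational reduction} of a system is a Painlev\'e subfield of $L$. An \emph{algebraic reduction} is a Painlev\'e subfield of the algebraic closure $\overline L$. In both cases we allow $k$ to be enlarged first. For $n=2$, the \emph{number of sheets} of a rational reduction $M$ is $[L:M]$.
\end{definition}

Since $k$ may be enlarged, the new time $s$ and the coefficients of the change of variables may be arbitrary analytic functions of $t$. The equations of Picard type are the B\"acklund transforms of Picard's equation, which is solved by elliptic functions.

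\begin{theorem}\label{thm:bound}
There is a computable constant $C$, depending only on $(V,A)$, with the following properties. For rational systems $C$ is absolute, and in particular independent of $n$.
\begin{enumerate}[(a)]
\item Every rational reduction not of Picard type is contained in a rational reduction $k(q,p)$, not of Picard type, with $\deg q,\deg p\le Cm^9$.
\item Let $n=2$. If there is an algebraic reduction not of Picard type, then there is a rational one not of Picard type. Every such rational reduction has at most $Cm^2$ sheets, and at most $108m^2$ for a rational system.
\item If $L$ is itself a Painlev\'e field, of any type, then it has generators satisfying \eqref{ham} with $\deg q,\deg p\le Cm$.
\end{enumerate}
\end{theorem}

The order $m^2$ in (b) is optimal: substituting $q=x_1^j$, $p=x_2^j$ in $\pain{I}$ gives a system with $m\le3j$ and a reduction with $j^2$ sheets. Proposition \ref{prop:example} shows that the bounds in (a) and (b) fail for Picard type.

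\begin{theorem}\label{thm:decide}
Let $k$ be the algebraic closure of $\Q(t,c_1,\dots,c_r)$, where $t'=1$ and the $c_i$ are independent constants.
\begin{enumerate}[(a)]
\item There is an algorithm that decides whether a system of order two has an algebraic reduction, with no restriction on its type or parameters.
\item There is an algorithm that decides whether a system of any order has a rational reduction not of Picard type.
\end{enumerate}
When a reduction exists, the algorithms give differential equations for its coefficients.
\end{theorem}

The procedure is as follows.

\begin{enumerate}[(Step 1)]
\item \textbf{Form an Ansatz.} Let $b$ be the bound in Theorem \ref{thm:bound}(a). An effective divisor of degree at most $b$ is contained in a hypersurface section of degree $b$, as one sees by taking cones over its components. So we may write $q$ and $p$ as quotients of sections of $bA$ with unknown coefficients.
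\item \textbf{Eliminate.} For each of the eight types, impose \eqref{ham}, $dq\wedge dp\ne0$, $s'\ne0$ and $a_i'=0$. These are finitely many algebraic differential equations and inequations for the coefficients, $s$ and the $a_i$. Seidenberg's elimination \cite{Sei} decides whether they have a solution in an extension of $k$, and computes the constructible set of possible parameters.
\item \textbf{Check the parameters.} Picard parameters are rational. Hence this constructible set consists of Picard parameters only if it is finite, and then we check its points one by one.
\item \textbf{Test for Picard's equation.} If $n=2$ and nothing has been found, apply Proposition \ref{prop:picard}.
\end{enumerate}

Thus Theorem \ref{thm:decide} follows from Theorem \ref{thm:bound} and Proposition \ref{prop:picard}. Enlarging $k$ changes neither $m$ nor $C$, so in proving Theorem \ref{thm:bound} we assume that the reduction is defined over $k$. For topological arguments we embed a field of definition in $\mathbb C$, and $e(\cdot)$ denotes the Euler number.

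\section{Covers of Okamoto's space}\label{sec:covers}

Let $M$ be a Painlev\'e field. As in Appendix \ref{app}, $X$ is its Sakai surface, $Y$ the inaccessible anticanonical divisor, $U=X\setminus Y$, and $\omega=dp\wedge dq$. The union of the $(-2)$-curves in $U$ is $N$, and $U_0$ is obtained from $U$ by contracting $N$. The curves not contained in $Y\cup N$ are exactly the curves $B$ with $B\cdot Y>0$.

\subsection{The vector field along the inaccessible divisor}

Near $x\in Y$ choose \'etale coordinates $u,w$ with $Y_\red=\{uw=0\}$ and $u(x)=0$. If $x$ is not a node of $Y_\red$, this means that $w(x)\ne0$. By (A1),
\begin{equation}\label{local}
\omega=\varepsilon\,u^{-i}w^{-j}du\wedge dw,\qquad
D=\partial+\frac{\alpha\,u\partial_u+\beta\,w\partial_w}{uw}.
\end{equation}
Here $\varepsilon$ is a unit, $\alpha,\beta$ are regular, and $\partial$ is the derivation extending that of $k$ and killing $u,w$.

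We call a divisorial valuation $v$ \emph{transverse} if there is $\ell>0$ such that $v(Dg/g)=-\ell$ whenever $v(g)\ne0$, and $v(Dg)>-\ell$ whenever $v(g)=0$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(a)]
\item The function $\beta$ is a unit, and $i\alpha+j\beta=0$ at a node.
\item Let $v$ be a divisorial valuation of a finitely generated differential extension of $M$, with centre in $Y$. Then $v(Dg)=-v(Y_\red)$ for some $g$ with $v(g)=0$, and $v$ is not transverse.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $\{u=0\}$ the invariance of $\omega$ reads $w\partial_w(\varepsilon\beta)=\varepsilon(i\alpha+j\beta)$. This gives the relation at a node. It also shows that if $\beta$ vanishes identically on a component $Y_l$, then so does $\alpha$.

Suppose $Y_l$ contains $r$ nodes. On $Y_l$, the tangential part $\beta$ is a section of the logarithmic tangent bundle twisted by $\mathcal O(Y_\red)$, a line bundle of degree $(2-r)+(r-2)=0$. So it vanishes everywhere or nowhere. At a node, $\alpha$ is the tangential part along the other component. Since $Y$ is connected, either $\beta$ vanishes nowhere or $D$ is regular on $X$. The latter is excluded by (A1).

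(b) Take $x$ in the centre of $v$ and put $g=w^{v(u)}/u^{v(w)}$. Then
\[
Dg/g=\bigl(v(u)\beta-v(w)\alpha\bigr)/uw .
\]
The numerator is a unit by (a), so $v(Dg)=-v(uw)$. If $v$ were transverse, this would give $\ell>v(uw)$, whereas $Du/u=\alpha/uw$ gives $\ell\le v(uw)$.
\end{proof}

Since the multiplicities of $Y$ are at most $6$, any rational reduction $\pi:V\dashrightarrow X$ therefore satisfies
\begin{equation}\label{polar}
\pi^*Y\le6P .
\end{equation}

\begin{lemma}\label{lem:theta}
Let a smooth projective curve $\Gamma$ map onto a curve $B\subset X$ with $B\cdot Y>0$. Then $B$ is not invariant. Moreover, $\Gamma$ carries a rational $1$-form $\theta\ne0$ whose orders $\nu_b=\ord_b\theta+1$ satisfy
\[
\nu_b=-\ord_bY\ \text{ over }Y,\qquad \nu_b\ge\ord_bN\ \text{ over }N,\qquad \nu_b\ge\ord_b\mathfrak m_x\ \text{ over }x\in U .
\]
\end{lemma}

\begin{proof}
Extend the derivation of $k$ to a derivation $\partial_\Gamma$ of $k(\Gamma)$. The formula $\xi(g)=(Dg)|_\Gamma-\partial_\Gamma(g|_\Gamma)$ defines a vector field along $\Gamma\to X$. Let $\theta$ be the restriction of $\iota_\xi\omega$ to $\Gamma$. Changing $\partial_\Gamma$ changes $\xi$ by a vector tangent to $\Gamma$, so $\theta$ does not depend on this choice. In particular $\theta=0$ if $B$ is invariant.

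Given $b\in\Gamma$, choose $\partial_\Gamma$ to kill a local parameter $z$ at $b$. Then $\partial_\Gamma g/g$ is regular at $b$ for all $g\ne0$. Over $Y$,
\begin{align*}
\theta&=\varepsilon u^{1-i}w^{1-j}\Bigl(\frac{\xi u}{u}\frac{dw}{w}-\frac{\xi w}{w}\frac{du}{u}\Bigr)\\
&=\varepsilon u^{-i}w^{-j}\bigl(\alpha\ord_bw-\beta\ord_bu+O(z)\bigr)\frac{dz}{z}.
\end{align*}
The last bracket is a unit by Lemma \ref{lem:local}(a). This proves the first formula, and shows that $\theta\ne0$.

Over $N=\{uw=0\}$, use the first line with $i=j=0$; here $Du/u$ and $Dw/w$ are regular because $N$ is invariant. Over $x\in U$, use $\theta=\varepsilon(\xi u\,dw-\xi w\,du)$ with $u,w$ vanishing at $x$.
\end{proof}

So $X$ has only finitely many invariant curves. Consequently $M$ has no first integral outside $k$. Neither has $\overline M$, since the coefficients of the minimal polynomial of a first integral are first integrals.

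\subsection{Unramified covers and quotients}

We call a finite extension of $M$ \emph{unramified} if it is unramified along every curve $B$ with $B\cdot Y>0$.

\begin{lemma}\label{lem:compositum}
Every divisorial valuation of a finite extension of $M$ lying over a curve $B$ with $B\cdot Y>0$ is transverse. If $M_1\subset\overline M$ is another Painlev\'e field, then $MM_1$ is unramified over $M$.
\end{lemma}

\begin{proof}
Let $v$ be such a valuation and let $u$ be a local equation of $B$. The completion at $v$ embeds in $F((u^{1/r}))$, for a finite extension $F$ of $k(B)$. The derivation $D$ preserves $F[[u]]$, and $Du$ is a unit by Lemma \ref{lem:theta}. Differentiating a series term by term shows that $v$ is transverse, with $\ell=v(u)$. It also shows that $D$ lowers the least non-integral exponent of a series by exactly one.

By Lemma \ref{lem:local}(b), a transverse valuation of $MM_1$ has its centre on the surface of $M_1$ at a place where $D$ is regular. If $g$ is in the local ring of that centre, then $v(D^lg)\ge0$ for all $l$. So $g$ has no non-integral exponents. Hence $MM_1\subset F((u))$.
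\end{proof}

\begin{proposition}\label{prop:cover}
Let $M$ not be of Picard type. Let $M'$ be either an unramified extension of $M$, or the fixed field of a finite group $\mathcal G$ of differential $k$-automorphisms of $M$. Then $M'$ is a Painlev\'e field, not of Picard type. In the first case $[M':M]\le6$.
\end{proposition}

\begin{proof}
\emph{The action of $\mathcal G$.} Let $g\in\mathcal G$. Since there are no first integrals, $g^*\omega=c\,\omega$ with $c$ constant. Let $B\cdot Y>0$. The image of the valuation $\ord_B$ under $g^{\pm1}$ is transverse, so its centre is in $U$. As $\omega$ has order zero along it, that centre is a curve. Thus $g^{\pm1}$ contracts only curves orthogonal to $K_X$.

Suppose $g$ is not a morphism, and let $W$ be the minimal resolution of its indeterminacy. The last exceptional curve $\Gamma\subset W$ maps onto a curve $B$ contracted by $g^{-1}$. Then $-1=K_W\cdot\Gamma\ge K_X\cdot B=0$, which is absurd. So $g$ is an automorphism of $X$. It preserves $Y$ and the period $[\omega]\cdot Y\ne0$, so $c=1$. Hence $U/\mathcal G$ has only rational double points.

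\emph{The surface of $M'$.} In the unramified case, the normalisation of $U_0$ in $M'$ is \'etale over the smooth locus, by purity. So it too has only rational double points. In either case take the minimal resolution $U'$. On it $\omega$ has no zeros or poles and all regular functions are constant. Also $D$ is regular on $U'$, because rational double points are \'etale locally defined over the constants and vector fields lift to their minimal resolutions.

Compactify $U'$ to a smooth surface $X'$. The divisor $Y$ induces an effective nef divisor $Y'$ with $Y'^2=0$ and support $X'\setminus U'$. We contract $(-1)$-curves in $Y'$ until none remain.

The divisor $K_{X'}=\operatorname{div}\omega$ is supported on $Y'$, so $K_{X'}\cdot Y'=0$. A component of $Y'$ with negative square meets $K_{X'}$ non-negatively. A component with square zero is numerically proportional to $Y'$. Hence $K_{X'}$ is orthogonal to all components of $Y'$, and on each connected component $\operatorname{div}\omega$ is a multiple of $Y'$. Each connected component is the centre of a valuation along which $\omega$ has a pole of order at least two, because this holds for $Y$ and is preserved by finite maps. So $-K_{X'}$ is effective, with the same support as $Y'$, and $K_{X'}^2=0$.

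It follows that $X'$ is rational or is a $\p^1$-bundle over an elliptic curve. The second case cannot occur for a quotient. For a cover, it would make the boundary a disjoint union of elliptic curves, with no $(-2)$-curves in $U'$. The orbifold Euler number would then vanish. But $e_\orb$ is multiplicative in unramified covers, and $e_\orb\ge1$ for $M$ by (A2). So $X'$ is rational, and (A3) applies to it.

\emph{The derivation.} The class $[\omega]\in H^2_\dR(U')$ is horizontal for the Gauss--Manin connection, since $D$ is regular and preserves $\omega$. Divisor classes are horizontal too, so the root variables of $X'$ are constants. By (A3), $U'$ then carries a standard regular derivation $D_s$. It is \eqref{ham} if the time $s$ is present and non-constant, and otherwise it kills the standard coordinates.

Put $\xi=D-D_s$, a regular vector field on $U'$. The form $d\iota_\xi\omega$ is exact and lies in $k\omega$, so it vanishes. Since $H^1_\dR(U')=0$ and regular functions are constant, $\iota_\xi\omega=0$. Hence $D=D_s$. As there are no first integrals, $s$ is present and non-constant, and $M'$ is a Painlev\'e field. The remaining claims follow from (A2) and the multiplicativity of $e_\orb$.
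\end{proof}

\begin{corollary}\label{cor:rational}
If a system of order two has an algebraic reduction $M$ not of Picard type, then it has a rational reduction not of Picard type.
\end{corollary}

\begin{proof}
The compositum $M'$ of the conjugates of $M$ over $L$ is unramified over $M$, by Lemma \ref{lem:compositum}. So it is a Painlev\'e field. The group $\operatorname{Gal}(LM'/L)$ acts on $M'$ by differential automorphisms. Its fixed field lies in $L$ and is again a Painlev\'e field.
\end{proof}

\section{The number of sheets}\label{sec:sheets}

In this section and the next, $S$ is a smooth surface section of $V$, with $S=V$ if $n=2$. We consider any dominant map $\pi:S\dashrightarrow X$, of degree $d$. No derivation on $S$ is needed.

We write $a\lesssim b$ if $a\le cb$, where $c$ is computable from $A^2$, $K_S\cdot A$, $K_S^2$, the Betti numbers of $S$, and an integer $c_0$ such that $c_0A-K_S$ is nef. These data depend only on $(V,A)$. For rational systems $S=\p^2$.

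\subsection{Base points of the inaccessible divisor}\label{sec:base}

Let $\sigma:\tilde S\to S$ be a sequence of point blowups such that $\tilde\pi=\pi\sigma$ is a morphism. Let $E_i$ be the total transforms of the exceptional curves, and write
\[
\tilde\pi^*Y=\sigma^*Y_S-\sum\mu_iE_i,\qquad y=A\cdot Y_S\ge1 .
\]
Since $\tilde\pi^*Y$ is nef with square zero, we have $\mu_i\ge0$ and $\sum\mu_i^2=Y_S^2\le y^2$. If $\mu_i=0$, the same holds at all points infinitely near to the $i$-th point.

Let $S_1$ be the blowup of the points with $\mu_i>0$, of which there are at most $y^2$. Then $\tilde\pi^*Y$ is the pullback of a nef divisor $Y_1$ on $S_1$. Put $U_1=S_1\setminus Y_1$. Curves of $\tilde S$ that are exceptional over $U_1$ map to points or into $N$. So $\pi$ induces a proper morphism $U_1\to U_0$.

The Jacobian divisor $J=\operatorname{div}(\pi^*\omega)+Y_1$ on $S_1$ is effective, and
\begin{equation}\label{kappa}
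J\cdot A=K_S\cdot A+y\lesssim y,\qquad
\kappa:=J\cdot Y_1=K_{S_1}\cdot Y_1=K_S\cdot Y_S+\sum\mu_i\lesssim y^2 .
\end{equation}
A reduced curve of degree at most $y$ has first Betti number at most $(y-1)(y-2)$. Applying this to the support of $Y_S$ gives
\begin{equation}\label{euler}
e(U_1)\le e(S)+y^2+(y-1)(y-2).
\end{equation}

\subsection{The Euler number inequality}

Recall from (A2) that $e_*=e(U\setminus N)+\frac12\#\{\text{components of $N$ of type }A_1\}$.

\begin{proposition}\label{prop:sheets}
We have $d\,e_*\le e(U_1)+\kappa$. If $M$ is not of Picard type, then $d\lesssim y^2$, and $d\le3y^2$ when $S=\p^2$.
\end{proposition}

\begin{proof}
The second statement follows from the first, \eqref{kappa}, \eqref{euler} and $e_*\ge1$.

\emph{The global count.} Choose a finite set $T\subset U\setminus N$ such that, over $U^\circ=U\setminus(N\cup T)$, the map $\tilde\pi$ is finite with smooth branch curve. Let $X^+$ be the blowup of $X$ at $T$. Let $N_p$ run over the connected components of $N$ and the new exceptional curves. Each $N_p$ is a tree of rational curves, with $N_p^2=-2$ in the first case and $N_p^2=-1$ in the second. We may assume that $\tilde S$ maps to $X^+$ and that the preimages of the $N_p$ have simple normal crossings.

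Let $E$ be a connected component of the reduced preimage of some $N_p$. Let $Z\ge E$ be the part of the pullback of $N_p$ supported on $E$, and let $d_E$ be the degree of $\tilde\pi$ near $E$. Then $Z^2=d_EN_p^2$, and $\sum d_E=d$ for each $p$. Let $\overline E$ be the image of $E$ in $U_1$, and put
\[
\Phi(E)=(K_{\tilde S}+E-Z)\cdot Z .
\]

Let $R=\sum(r_j-1)R_j$ be the closure of the ramification divisor over $U^\circ$. Near $E$, the divisor $K_{\tilde S}+E-\tilde\pi^*(K_{X^+}+N_p)$ equals $R$ up to curves contracted in $X^+$. Since $(K_{X^+}+N_p)\cdot N_p=-2$,
\begin{equation}\label{RZ}
R\cdot Z=\Phi(E)+d_E(2+N_p^2).
\end{equation}

Over $U^\circ$ the cover is locally $(u,w)\mapsto(u^r,w)$. So, with $R_j^\circ$ the part of $R_j$ over $U^\circ$,
\[
d\bigl(e(U\setminus N)-\#T\bigr)=e(U_1)-\sum_Ee(\overline E)+\sum_j(r_j-1)\,e(R_j^\circ).
\]
Apply Lemma \ref{lem:theta} to the normalisation of $R_j$. The form $\theta$ is regular on $R_j^\circ$, so $e(R_j^\circ)\le-\sum\nu_b$, the sum being over the punctures of $R_j^\circ$. Hence
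\[
\sum_j(r_j-1)\,e(R_j^\circ)\le R\cdot\tilde\pi^*Y-\sum_ER\cdot Z\le\kappa-\sum_E\Phi(E)-d\,\#T
\]
by \eqref{RZ}. Therefore
\begin{equation}\label{global}
d\,e(U\setminus N)+\sum_E\bigl(e(\overline E)+\Phi(E)\bigr)\le e(U_1)+\kappa .
\end{equation}
It remains to show that each summand is non-negative, and is at least $d_E/2$ if $N_p$ is of type $A_1$.

\emph{The local terms.} Write $Z=E+F$ with $F\ge0$. Then $\Phi(E)=2p_a(E)-2+\Psi$, where
\[
\Psi=K_{\tilde S}\cdot F-(E^2+E\cdot F+F^2).
\]
Let $n_E$ be the number of curves in $\overline E$. Since $e(\overline E)=1-b_1(E)+n_E$ and $b_1(E)\le2p_a(E)$,
\begin{equation}\label{psi}
e(\overline E)+\Phi(E)\ge n_E-1+\Psi .
\end{equation}

The curve $E$ is negative definite. Contract $(-1)$-curves in it until none remain, and let $G_i$ be the total transforms of the contracted curves. Write
\[
E=E_0+\sum\varepsilon_iG_i,\qquad F=F_0+\sum\zeta_iG_i,\qquad K_{\tilde S}=K_0+\sum G_i,
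\]
where $E_0,F_0,K_0$ are pulled back from the contracted surface. Then $K_0\cdot F_0\ge0$, so
\[
\Psi\ge-(E_0^2+E_0\cdot F_0+F_0^2)+\sum_i(\varepsilon_i^2+\varepsilon_i\zeta_i+\zeta_i^2-\zeta_i).
\]
All terms are non-negative integers. If $E_0\ne0$, the first is positive. If $E_0=0$, the first blowup has $\varepsilon_1=1$ and contributes $1+\zeta_1^2$. Thus $\Psi\ge1$, and \eqref{psi} is non-negative.

Now let $N_p$ be a single $(-2)$-curve. Then $\lambda_i=\zeta_i+\varepsilon_i=-N_p\cdot\tilde\pi_*G_i$ is even, and so is $\lambda_i'=\zeta_i-\varepsilon_i$. The $i$-th term equals
\[
\tfrac34\lambda_i^2+\tfrac14\lambda_i'^2-\tfrac12(\lambda_i+\lambda_i')\ge\tfrac12\lambda_i^2,
\]
and the first term is at least $-\frac34(E_0+F_0)^2$. Hence $\Psi\ge-\frac12Z^2=d_E$. If $d_E\ge2$, then \eqref{psi} is at least $d_E/2$. If $d_E=1$, then $U_1$ resolves the singular point near $\overline E$, so $n_E\ge1$ and the same holds.
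\end{proof}

\section{The degree of the change of variables}\label{sec:degree}

We keep the notation of Section \ref{sec:sheets}, and assume that $\pi$ is \emph{primitive}: $k(S)$ contains no proper unramified extension of $M$.

Let $\tau_1,\dots,\tau_d$ be the $M$-embeddings of $k(S)$ in its Galois closure over $M$. We call them the \emph{sheets}, and put $A_i=\tau_i^*A$. On a smooth model of a finite extension of $k(S)$, we divide intersection numbers by the degree of the extension. Pullback by any $\tau_i$ then preserves them.

By the Hodge index theorem, $\|\lambda\|=\sqrt{-\lambda^2}$ is a Euclidean seminorm on classes orthogonal to the pullback of $Y$. The classes $A_i-A_j$ are of this kind. So is
\begin{equation}\label{Kperp}
K^\perp=K_{S_1}-(\kappa/y)A,\qquad\text{and}\qquad\|K^\perp\|\lesssim y
\end{equation}
by \eqref{kappa} and $K_{S_1}^2\ge K_S^2-y^2$.

\subsection{The distance between two sheets}

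Call two distinct sheets \emph{adjacent} if one is carried to the other by an element of the inertia group of a valuation lying over a curve $B$ with $B\cdot Y>0$. This defines a vertex-transitive graph, of valency $\Delta$ say. By primitivity the inertia groups generate a transitive group, so the graph is connected.

\begin{lemma}\label{lem:adjacent}
If $\tau_1$ and $\tau_2$ are adjacent, then $\|A_1-A_2\|\lesssim\Delta y^2$.
\end{lemma}

\begin{proof}
Let $W$ be a smooth model of the compositum of the images of $\tau_1$ and $\tau_2$, with morphisms $p_1,p_2:W\to S_1$. Their common degree $\rho$ is the size of the orbit of $\tau_2$ under the stabiliser of $\tau_1$, so $\rho\le\Delta$. We may assume that the preimage of the diagonal of $S_1\times S_1$ is a divisor $G$, and that the valuation giving the adjacency is a curve on $W$. Inertia acts trivially on the residue field, so this curve lies in $G$. Hence
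\[
\gamma:=G\cdot Y/y\ge1/(\rho y).
\]

\emph{The size of $G$.} Let $\Gamma$ be a component of $G$ not contracted by $p_1$. Take local coordinates $x$ at a general point of $p_1(\Gamma)$, and put $h=x\circ p_2-x\circ p_1$. Then
\[
0=\pi(x+h)-\pi(x)=d\pi(x)h+O(h^2),
\]
so $\det d\pi(x)\,h=O(h^2)$. Thus $\ord_\Gamma G\le\ord_\Gamma p_1^*J$, and $p_{1*}G\le\rho J$. By \eqref{kappa},
\begin{equation}\label{Gsize}
0\le G\cdot A_1\lesssim y,\qquad\gamma\lesssim y .
\end{equation}

\emph{The square of $G$.} All eigenvalues of $p_{1*}p_2^*$ on the cohomology of $S_1$ have modulus at most $\rho$. This is clear on $H^0$ and $H^4$, on the line spanned by $Y_1$, and on $H^{1,1}/Y_1^\perp$. For the rest we use three definite forms:
\begin{itemize}
\item the intersection form on $Y_1^\perp/Y_1$ in $H^{1,1}$;
\item $\int\phi\wedge\bar\phi$ on $H^{2,0}$;
\item $i\int\phi\wedge\bar\phi\wedge\pi^*\eta$ on $H^{1,0}$, where $\eta$ is a K\"ahler form on $X$.
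\end{itemize}
Both $p_1^*$ and $p_2^*$ multiply these forms by $\rho$, and $p_{1*}$ is adjoint to $p_1^*$. So the Cauchy--Schwarz inequality gives the bound. It holds on $H^3$ by duality.

The Lefschetz number $\Lambda$ of the correspondence therefore satisfies $|\Lambda|\le\rho\sum b_i(S_1)\lesssim\rho y^2$. The excess intersection formula \cite[Theorem 6.3]{Ful} gives, in our normalisation,
\[
\Lambda/\rho=-(p_1^*K_{S_1}+G)\cdot G .
\]

\emph{Conclusion.} Put $G_i=G-\gamma A_i$, which is orthogonal to $Y$. Then
\begin{align*}
\|G_1\|^2&=\Lambda/\rho+p_1^*K_{S_1}\cdot G+2\gamma\,G\cdot A_1-\gamma^2A^2,\\
p_1^*K_{S_1}\cdot G&=(\kappa/y)\,A_1\cdot G+\gamma\,K^\perp\cdot A+p_1^*K^\perp\cdot G_1 .
\end{align*}
Here $K^\perp\cdot A\le K_S\cdot A$. By \eqref{kappa}, \eqref{Kperp} and \eqref{Gsize} we get $\|G_1\|^2\lesssim y^2+y\|G_1\|$, so $\|G_1\|\lesssim y$. By symmetry $\|G_2\|\lesssim y$. Hence
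\[
\|A_1-A_2\|=\|G_1-G_2\|/\gamma\lesssim\rho y^2.\qedhere
\]
\end{proof}

A connected graph with $d$ vertices and valency $\Delta\ge1$ has diameter at most $3d/\Delta$, because vertices three steps apart on a geodesic have disjoint neighbourhoods. So
\begin{equation}\label{diam}
\|A_i-A_j\|\lesssim dy^2\qquad\text{for all }i,j.
\end{equation}

\subsection{Adjustment by a B\"acklund transformation}

\begin{proposition}\label{prop:degree}
If $\pi$ is primitive, then $M$ has generators $q,p$ satisfying \eqref{ham} whose pullbacks to $S$ have degree $\lesssim d^3y^3$. If $d=1$, they can be chosen of degree $\lesssim y$.
\end{proposition}

\begin{proof}
The class $B=\tilde\pi_*\sigma^*A$ is nef and $B\cdot Y=y$. We first bound $B^2$.

Choose a blowup $X'\to X$ such that the normalisation of $X'$ in $k(S)$ dominates $S$. The pushforward of $A$ to $X'$ is a nef class $B'=B-\sum n_lE_l'$, where the $E_l'$ are the total exceptional classes and $n_l\ge0$. Its pullback to the Galois closure is $\sum A_i$. Hence, on $X'$,
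\[
B'^2=\sum_jA_1\cdot A_j=dA^2+\tfrac12\sum_j\|A_1-A_j\|^2 .
\]
The pullback of $K_{X'/X}$ to $S$ is contained in the Jacobian divisor of $\pi$. So $\sum n_l=B'\cdot K_{X'/X}\le J\cdot A\lesssim y$. By \eqref{diam}, $B^2=B'^2+\sum n_l^2\lesssim d^3y^4$. If $d=1$, then $B^2\lesssim y^2$.

Now take $\Theta$ and $T_\alpha$ as in (A4), and put $h=\Theta\cdot Y$ and $z_\alpha=B/y-T_\alpha\Theta/h$. In the Euclidean space $Y^\perp/Y$ we have $z_\alpha=z_0-\alpha$. This space is the orthogonal sum of the span of the components $Y_i$ and the span of the symmetry lattice. The first component of $z_\alpha$ is absolutely bounded, because $0\le B\cdot Y_i\le y$. The second can be made absolutely bounded by the choice of $\alpha$. Since
\[
\frac{2\,B\cdot T_\alpha\Theta}{yh}=\|z_\alpha\|^2+\frac{B^2}{y^2}+\frac{\Theta^2}{h^2},
\]
we obtain $B\cdot T_\alpha\Theta\lesssim y+B^2/y$. By (A4), and since $B$ is nef, this bounds the degrees of $\pi^*q_\alpha$ and $\pi^*p_\alpha$.
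\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Parts (b) and (c) follow from Corollary \ref{cor:rational} and Propositions \ref{prop:sheets} and \ref{prop:degree}, since $y\le6m$ by \eqref{polar}.

For (a), enlarge the given reduction to a maximal Painlev\'e subfield $M\subset L$. It is not of Picard type, by Lemma \ref{lem:compositum} and Proposition \ref{prop:cover}. By the same proposition, $L$ contains no proper unramified extension of $M$.

Let $\pi:V\dashrightarrow X$ be the corresponding map. The field $M$ has only finitely many unramified extensions, since their degrees are at most $6$ and $\pi_1(U\setminus N)$ is finitely generated. Pull these covers back to $V$. By Bertini's theorem their components remain irreducible over a general surface section $S$, so $\pi|_S$ is dominant and primitive.

For general $S$, pullback of divisor classes from $X$ commutes with restriction to $S$. So $y\le6m$, and the estimate for $B\cdot T_\alpha\Theta$ bounds the degrees of $q_\alpha$ and $p_\alpha$ on $V$. Propositions \ref{prop:sheets} and \ref{prop:degree} now give degree $\lesssim(m^2)^3m^3=m^9$.
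\end{proof}

\section{Picard's equation}\label{sec:picard}

Let $\E$ be the elliptic curve $z^2=x(x-1)(x-s)$, with $s'\ne0$. Applying the Picard--Fuchs operator to the elliptic logarithm gives Manin's homomorphism $\M:\E(F)\to F$, for any differential field $F\supset k$. It is an expression of first degree in $x''$, and isogenies preserve it up to a factor in $k^*$.

Picard's equation is $\M=0$. The field $M_\E=k(x,z,x')$ of its generic solution is the function field of an affine line bundle $\E^\natural$ over $\E$. The derivation is regular on $\E^\natural$, and $U_0=\E^\natural/\pm1$ \cite{Man}. So the unramified extensions of $M$ containing $M_\E$ are the fields $M_{\E'}$ coming from isogenies $\E'\to\E$.

\subsection{Failure of the degree bound}

\begin{proposition}\label{prop:example}
There are rational systems of order two and bounded degree, indexed by $\lambda\in\Z$, which have rational reductions of Picard type, and all of whose rational reductions have at least $(1+\lambda^2)/4$ sheets.
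\end{proposition}

\begin{proof}
Take $s=t$ and $x=(1-t+tr^2)/(1+r^2)$. The curve $\Gamma$ with function field $k(r,z)$ has two maps of degree two to $\E$, namely $\phi_1=(x,z)$ and $\phi_2=(1-x,rz)$. The equation
\[
z\bigl(\M(\phi_1)+\lambda\M(\phi_2)\bigr)=0
\]
is rational in $t,r,r'$ and of first degree in $r''$. It defines a rational system on $L=k(r,r')$, of degree bounded independently of $\lambda$. The $x$-coordinate of $\psi=\phi_1+\lambda\phi_2$ lies in $k(r)$ and solves Picard's equation.

The involution $r\mapsto-r$ fixes $\phi_1$ and negates $\phi_2$. Hence $\deg\psi=2+2\lambda^2$, and $\psi_*\phi_1^*$ is multiplication by $2$ on $\E$. So any isogeny through which $\psi$ factors has degree at most $4$.

Embed $M_\E$ in $L(z)$ by $\psi$; it has index $\deg\psi$. Let $M_1\subset L$ be any reduction. By Lemma \ref{lem:compositum}, $M_1M_\E=M_{\E'}$ for an isogeny through which $\psi$ factors. Therefore $2[L:M_1]\ge[L(z):M_{\E'}]\ge(2+2\lambda^2)/4$.
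\end{proof}

By B\'ezout's theorem, the degrees of the changes of variables are then unbounded too.

\subsection{Deciding equivalence to Picard's equation}

\begin{proposition}\label{prop:picard}
For $k$ as in Theorem \ref{thm:decide}, it is decidable whether a system of order two has an algebraic reduction of Picard type.
\end{proposition}

\begin{proof}
Assume that such a reduction exists over an extension of $k$. We compute a finite list of double covers of $V$, one of which maps to an elliptic curve by a solution of $\M=0$. If a property asserted below fails during the computation, the case under consideration is discarded.

\emph{(i) There is a rational reduction.} The proof of Lemma \ref{lem:compositum} applies with $M_1$ a conjugate of $M_\E$, since $\E^\natural$ is finite over $U_0$ and $D$ is regular on it. So the compositum of the conjugates of $M_\E$ over $L$ is a field $M_{\E'}$.

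The Galois group acts on its Albanese curve $\E'$ by maps $\phi\mapsto\pm\phi+c$, with $\M(c)=0$. Pass to the quotient of $\E'$ by the translations in this group. There the group acts trivially or by $\phi\mapsto c-\phi$; in the first case put $c=0$. Then the $x$-coordinate of $\phi-c/2$ lies in $L$ and solves Picard's equation. So we have a map $\pi:V\dashrightarrow X$, and we use the notation of Section \ref{sec:base} with $S=V$.

\emph{(ii) The form $\pi^*\omega$.} By \eqref{polar}, it lies in $H^0(K_V+6P)$. The largest subspace of this space stable under $D$ is computed by linear algebra. After a Picard--Vessiot extension, this subspace is spanned by invariant forms. There are no first integrals, so it is the line through $\pi^*\omega$. Let $\tilde\omega$ be a generator.

\emph{(iii) The pair $(S_1,Y_1)$.} We have $Y_S\le6P$, and there are at most $y^2$ base points, each with $\mu_i\le y$. At each stage of the blowup, the next base point lies on the pushforward of $\tilde\pi^*Y$.

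By Lemma \ref{lem:local}(b), each component $\{u=0\}$ of that divisor is a non-transverse pole of $D$. Outside a computable finite set of its points, therefore,
\[
D=\partial+u^{-r}(\alpha u\partial_u+\beta\partial_w),\qquad r>0,\quad\beta\text{ a unit}.
\]
As in Lemma \ref{lem:local}(b), no transverse valuation is centred at such a point. But above a base point there is a curve meeting $\tilde\pi^*Y$ positively, and it is transverse by Lemma \ref{lem:compositum}. So $(S_1,Y_1)$ belongs to a computable finite list.

\emph{(iv) Complete curves in $U_1$.} The root variables are rational, so $[\omega]$ is the restriction of a rational divisor class of degree $1$ on $Y$. Hence a multiple of $[\tilde\omega]\in H^2_\dR(U_1)$ lifts to a class $b\in H^2_\dR(S_1)$ with $b\cdot Y_1=y$.

Lifts differ by combinations of components of $Y_1$. By the Hodge index theorem we can choose $b$ so that $A-b$ is orthogonal to all these components. Then, modulo $Y_1$, the class $A-b$ is uniquely determined and is a rational divisor class. We can compute $\eta=\|A-b\|$, since algebraic de Rham cohomology, with its products and restriction maps, is computable (see \cite{Wal,Sch}).

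Let $\Gamma\subset U_1$ be an irreducible complete curve. Then $b\cdot\Gamma=0$, so $A\cdot\Gamma\le\eta\|\Gamma\|$. Adjunction gives
\[
\|\Gamma\|^2\le2+K_{S_1}\cdot\Gamma\le2+\bigl(\kappa\eta/y+\|K^\perp\|\bigr)\|\Gamma\| .
\]
This is a computable bound for $\|\Gamma\|$, and so for $A\cdot\Gamma$.

\emph{(v) The double cover.} Let $V'\to V$ be the pullback of $\E^\natural\to U_0$. A branch curve outside $P$ maps to a singular point of $U_0$. So it is invariant, and its degree is bounded by (iv).

By Lemma \ref{lem:theta}, $V$ has only finitely many invariant curves. Those of bounded degree are therefore defined over $k$, and are found by differential elimination. The covers of degree at most two, unramified outside these curves and $P$, form a computable finite list \cite{PTL}. We take smooth models of them.

\emph{(vi) The elliptic curve.} For each $V'$ in the list, we must decide whether there is a non-constant map $\phi$ from $V'$ to some $\E$ with $\M(\phi)=0$.

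Let $\Gamma$ be a smooth hyperplane section of $V'$. The N\'eron--Severi group of $\Gamma\times\Gamma$ is computable by \cite{PTL}, since the Tate conjecture holds for it by Faltings' theorem. This gives the endomorphism algebra of the Jacobian of $\Gamma$, and so its elliptic isogeny factors $\E$ with their multiplicities.

A map $\Gamma\to\E$ has a multiple that extends to $V'$ exactly when its differential is the restriction of a regular $1$-form on $V'$. Thus we know the rank of $\E(k(V'))/\E(k)$, and we find a $\Q$-basis $\phi_1,\dots,\phi_l$ by enumeration.

A map $\phi$ as required exists if and only if, for some factor $\E$ with non-constant $j$-invariant,
\[
\sum n_j\M(\phi_j)\in k\qquad\text{for some non-zero }(n_j)\in\Z^l .
\]
Indeed, we can then solve $\M(c)=\sum n_j\M(\phi_j)$ for a point $c$ over an extension of $k$, and take $\phi=\sum n_j\phi_j-c$. This condition is linear algebra over $\Q$.

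Finally, any such $\phi$ does give a reduction. Otherwise its image in $X$ would be an invariant curve on which $x$ is non-constant, whereas $\E^\natural$ has no invariant curves by Lemma \ref{lem:theta}.
\end{proof}

\section{Conclusions}

In order two, the Painlev\'e equivalence problem is decidable for all algebraic changes of the unknowns, combined with any change of the independent variable alone. Outside Picard's class the decision is a search of polynomially bounded degree, and the same search finds rational reductions in any order. The number of sheets is controlled by the orbifold Euler number of Okamoto's space, which vanishes exactly for Picard type.

Two points are not settled here. We do not expect the exponent $9$ to be optimal. Also, in order three and higher we have decided neither the existence of multivalued reductions nor that of reductions of Picard type.

\appendix
\section{Standard models of Sakai surfaces}\label{app}

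Let $M$ be a Painlev\'e field. We use the following known facts.

\medskip\noindent\textbf{(A1)} \cite{Ok,Sak}, \cite[Theorem 6.1]{STT}. We have $M=k(X)$ for a smooth rational surface $X$ on which $\omega=dp\wedge dq$ has divisor $-Y$. Here $Y=\sum m_iY_i$ is a normal crossings tree of $(-2)$-curves, with $Y\cdot Y_i=0$ and $2\le\max m_i\le6$. All regular functions on $U=X\setminus Y$ are constant. The derivation $D$ preserves $\omega$ and is regular on $U$, but not on $X$. As a logarithmic vector field it has at most simple poles along $Y_\red$.

\medskip\noindent\textbf{(A2)} \cite{ST}. The complete curves in $U$ are finitely many $(-2)$-curves, and they are invariant. The Dynkin diagram of their union $N$ is a subdiagram of one in the last row of the table.
\[
\begin{array}{c|cccccccc}
Y&D_4^{(1)}&D_5^{(1)}&D_6^{(1)}&D_7^{(1)}&D_8^{(1)}&E_6^{(1)}&E_7^{(1)}&E_8^{(1)}\\\hline
e(U)&6&5&4&3&2&4&3&2\\
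N&D_4,\ 4A_1&A_3&2A_1&\emptyset&\emptyset&A_2&A_1&\emptyset
\end{array}
\]
Type $4A_1$ occurs exactly for Picard type. Contracting $N$ gives a surface $U_0$ with quotient singularities, whose groups we denote by $\mathcal G_p$. Put
\[
e_\orb=e(U\setminus N)+\sum_p\frac1{|\mathcal G_p|},\qquad e_*=e(U\setminus N)+\tfrac12\#\{p:|\mathcal G_p|=2\}.
\]
By the table, both numbers vanish for Picard type, and otherwise $1\le e_*\le e_\orb\le6$.

\medskip\noindent\textbf{(A3)} \cite{Sak}. Let $X'$ be a rational surface with a unique anticanonical divisor $Y'=-\operatorname{div}\omega$, orthogonal to all its components. Suppose $\omega$ has a pole of order at least two along some divisorial valuation. Then $Y'$ is of additive type: one of the eight types above, or $A_0^{(1)**}$, $A_1^{(1)*}$ or $A_2^{(1)*}$.

For $U'=X'\setminus Y'$ we have $H^1_\dR(U')=0$, and $H^2_\dR(U')$ is spanned by divisor classes. The root variables are the pairings of $[\omega]$ with the symmetry roots, and $[\omega]\cdot Y'\ne0$. After normalising this period to $1$, the surface $X'$ is the standard surface with these root variables and some value of the time $s$. The last three types have no time parameter.

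\medskip\noindent\textbf{(A4)} \cite{Sak,KNY}. The symmetry lattice consists of the classes $\alpha$ orthogonal to all $Y_i$. Put
\[
T_\alpha\lambda=\lambda+(\lambda\cdot Y)\alpha-\bigl(\lambda\cdot\alpha+\tfrac12\alpha^2\,\lambda\cdot Y\bigr)Y,
\]
an isometry fixing each $Y_i$. Let $\Theta$ be the class of the sum of the polar divisors of $q$ and $p$, for generic parameters.

For $\alpha$ in a finite-index sublattice depending only on the type, a B\"acklund transformation gives generators $q_\alpha,p_\alpha$ of $M$ that satisfy \eqref{ham} with shifted parameters. For generic parameters, the sum of their polar divisors has class $T_\alpha\Theta$. B\"acklund transformations are defined for all parameter values. So, by specialisation, this class is always $T_\alpha\Theta$ minus an effective class.

\end{document}
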